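\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teo*}{Theorem}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\Cb}{C^\infty_b}

\title{Degeneracy of Poisson brackets of positive degree\\ and of Jacobi brackets on negative line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a Poisson bivector on $\C^{n+1}$ whose coefficients are homogeneous of degree at least three. We show that the twisted bivector induced by $\pi$ on $\PP^n$ has a zero. In particular, $\pi$ has rank at most two at some nonzero point. More generally, every Jacobi bracket on an anti-ample line bundle has a leaf of dimension at most one, and a regular foliation of a compact K\"ahler manifold with nef canonical bundle and rank at least three has no leafwise contact structure. The proof runs the K\"ahler--Ricci flow on a single leaf, and needs no transverse invariant measure. In the anti-ample case we give a second proof, which uses K\"ahler--Einstein metrics.
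\end{abstract}

\section*{Introduction}

A Poisson manifold is partitioned into symplectic leaves, and one of the first things one wants to know about it is how small these leaves can be. For a linear Poisson structure the leaves are the coadjoint orbits, and all the nonzero ones may be large: in $\mathfrak{sl}_N^*$ they have dimension at least $2N-2$. Quadratic structures are expected to behave very differently. They induce Poisson structures on projective space, and Bondal \cite{Bon} conjectured that on a Fano manifold $X$ the locus where a Poisson structure has rank at most $2k<\dim X$ has a component of dimension at least $2k+1$. Cases of this conjecture were proved by Polishchuk \cite{Po}, Beauville \cite{Be}, and Gualtieri and Pym \cite{GP}. Druel, Pereira, Pym and Touzet \cite{DPPT} have recently established it in dimension five.

A homogeneous Poisson structure of degree $d$ on $\C^{n+1}$ induces a section of $\wedge^2T_{\PP^n}(d-2)$. If $d\geq2$ and $n\geq4$, a general section of this bundle vanishes nowhere. One can therefore ask the most basic form of Bondal's question in every degree: does the Jacobi identity force a zero? The natural setting for this question is the following notion of Kirillov and Lichnerowicz.

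\begin{defi*}[\cite{Ki}, \cite{GL}]
A \emph{Jacobi bracket} on a line bundle $L$ is a Lie bracket on its sheaf of sections which is a differential operator of order at most one in each argument.
\end{defi*}

A Jacobi bracket also has leaves. Those of odd dimension are contact manifolds, and those of even dimension are locally conformally symplectic. A homogeneous Poisson structure of degree $d$ gives a Jacobi bracket on $\OO_{\PP^n}(2-d)$.

The aim of this paper is to answer the question affirmatively for all $d\geq 3$ and in every dimension. We refer to Section 1 for the terminology.

\begin{teo*}
Let $Y$ be a reduced closed analytic subspace of a compact K\"ahler manifold $X$, let $L$ be a line bundle on $X$, and suppose that $L|_Y$ has a Jacobi bracket. Let $\Sigma\subset Y$ be a nonempty closed union of leaves, and let $m$ be the smallest dimension of a leaf in $\Sigma$.
\begin{enumerate}
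\item If $L^{-1}$ is nef, then $m=1$ or $m$ is even.
\item If $L^{-1}$ is ample, then $m\leq2$. If in addition $\Sigma$ is analytic, then $m\leq1$.
\end{enumerate}
In particular, let $\pi$ be a homogeneous Poisson bivector of degree $d\geq3$ on $\C^{n+1}$, and let $E$ be the Euler vector field. Then $E\wedge\pi$ vanishes at some nonzero point.
\end{teo*}

The closest earlier result concerns a single compact leaf. Demailly \cite{De} proved that the canonical bundle of a compact K\"ahler contact manifold of dimension at least three is not pseudoeffective. His proof is an integration by parts. The leaves considered here are usually neither compact nor algebraic, and to integrate by parts along them one would need a closed positive current directed by the foliation. The existence of such a current is an explicit hypothesis in the related cohomological criterion of \cite{DPPT}. We replace integration by the maximum principle, and so need no hypothesis of this kind.

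After fixing notations in Section 1, we work in Section 2 on one complete K\"ahler manifold. We show that a bounded contact form prevents the K\"ahler--Ricci flow from existing for all time, and we prove a similar statement for conformally symplectic forms.

In Section 3 we apply these results to the leaves of a Jacobi bracket and prove the theorem. The last step, from $m\leq2$ to $m\leq1$, is Bott's vanishing argument \cite{Bot}, used as in \cite{Po} and \cite{GP}. As a consequence, we describe the reduced standard graded Poisson algebras with bracket of positive degree that have no nontrivial homogeneous radical Poisson ideal. These are Poisson analogues of the projectively simple rings of \cite{RRZ}.

Finally, Section 4 gives an elliptic proof in the anti-ample case. It adapts to leaves the method of S.~Kobayashi \cite{Ko} for holomorphic tensors on compact K\"ahler--Einstein manifolds.

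Let us be clear about the scope of these results. They assert that certain degeneracy loci are nonempty, and give no dimension estimates of the kind predicted by Bondal. We do not treat the quadratic case $d=2$, which is the subject of Bondal's conjecture itself.

\section{Notations}

\begin{itemize}
\item Manifolds, bundles and brackets are holomorphic unless we say that they are smooth. The canonical bundle of a manifold $S$ is $K_S$.

\item For a K\"ahler form $\omega=i g_{j\bar l}\,dz^j\wedge d\bar z^l$ we put $\Ric(\omega)=-\ddb\log\det g$ and $\Delta=g^{j\bar l}\partial_j\partial_{\bar l}$. The Chern connection of a Hermitian bundle is $\nabla$. Its curvature $\Theta$ is normalized so that $\Theta=-\ddb\log|e|^2$ for a line bundle with local frame $e$. We use the two Bochner formulas
\begin{align}
\Delta|s|^2&=|\nabla s|^2-\langle(\tr_\omega\Theta)s,s\rangle, \label{bochner1}\\
\Delta|\partial\Phi|^2&=|\nabla^{1,0}\partial\Phi|^2+|\partial\bar\partial\Phi|^2+2\,\mathrm{Re}\langle\partial\Delta\Phi,\partial\Phi\rangle+\Ric(\partial\Phi,\bar\partial\Phi), \label{bochner2}
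\end{align}
where $s$ is a holomorphic section and $\Phi$ is a smooth real function.

\item A K\"ahler manifold $(S,\omega)$ has \emph{bounded geometry} if every point is the center of a holomorphic coordinate ball of fixed radius, in which $\omega$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives of each order. Such a manifold is complete. We write $\Cb(S)$ for the smooth real functions that are bounded together with each of their covariant derivatives.

\item A line bundle on a compact K\"ahler manifold is \emph{nef} if its first Chern class lies in the closure of the K\"ahler cone.

\item In a local frame $e$ of $L$, a Jacobi bracket has the form
$$\{fe,ge\}=\big(\Lambda(df,dg)+fR(g)-gR(f)\big)\,e ,$$
where $\Lambda$ is a bivector and $R$ is a vector field. The local bivectors define a global bivector with values in $L^{-1}$. The \emph{Hamiltonian vector field} of the section $s=fe$ is $V_s=\Lambda(df,\cdot)+fR$, and $[V_s,V_{s'}]=V_{\{s,s'\}}$. The \emph{leaves} are the orbits of the local flows of these fields. They are immersed submanifolds, and their tangent spaces are spanned by the $V_s$. Thus $\Lambda$ vanishes exactly on the leaves of dimension at most one.

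\item The same definitions apply to a reduced analytic subspace $Y$ of a manifold. Locally, $\Lambda$ and $R$ are restrictions of tensors on the ambient manifold. Hamiltonian flows are local automorphisms of $Y$, so they preserve its iterated singular loci. Hence the bracket restricts to each of the smooth strata defined by these loci, and each leaf lies in one stratum.

\item We use the classical description of the leaves (\cite{Ki}, \cite{GL}), whose proof is the same in the holomorphic category.

On a leaf $S$ of dimension $2k+1$, the formula $\theta(V_s)=s$ defines a form $\theta\in H^0(S,\Omega^1_S\otimes L)$. It is a \emph{contact form}: the section $\theta\wedge(d\theta)^k$ of $K_S\otimes L^{k+1}$ has no zeros.

On a leaf $S$ of dimension $2k>0$, the bivector $\Lambda$ is nondegenerate, with inverse $\sigma\in H^0(S,\Omega_S^2\otimes L)$. Write $R=\Lambda(a,\cdot)$. Then $De=a\otimes e$ defines a flat holomorphic connection on $L|_S$, and $d_D\sigma=0$.
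\end{itemize}

\section{Holomorphic forms and the K\"ahler--Ricci flow}

\subsection{Long time existence}

Throughout this section, $(S,\omega_0)$ is a connected K\"ahler manifold of bounded geometry and of dimension $m$. The K\"ahler--Ricci flow $\partial_t\omega_t=-\Ric(\omega_t)$ can be written as
\begin{equation}\label{flow}
\omega_t=\omega_0-t\,\Ric(\omega_0)+\ddb u_t,\qquad \partial_tu_t=\log\frac{\omega_t^m}{\omega_0^m},\qquad u_0=0 .
\end{equation}
We call a solution \emph{bounded} if, on each compact time interval, the metrics $\omega_t$ are uniformly equivalent to $\omega_0$ and the functions $u_t$ are bounded in $\Cb(S)$. We need the following theorem of Lott and Zhang. It extends to complete manifolds a result of Tian and Zhang \cite{TZ}.

\begin{teo}[\cite{LZ}, Theorem 4.1]\label{LZ}
Let $T>0$. Suppose that there is $F\in\Cb(S)$ such that $\omega_0-T\,\Ric(\omega_0)+\ddb F$ is a K\"ahler metric uniformly equivalent to $\omega_0$. Then the maximal bounded solution of \eqref{flow} is defined at least on $[0,T)$.
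\end{teo}

The next definition collects the properties that the leaves will be shown to have.

\begin{defi}\label{adm}
Let $(L,h)$ be a Hermitian line bundle on $S$, put $\rho=-\Theta(L,h)$, and let $p\geq1$. A nowhere vanishing section $\Omega$ of $K_S\otimes L^p$ is \emph{admissible} if
\begin{enumerate}
\item the function $f=\log|\Omega|^2_{\omega_0,h}$ belongs to $\Cb(S)$;
\item for every $T>0$ there is $\psi_T\in\Cb(S)$ such that $\omega_0+pT\rho+\ddb\psi_T$ is a K\"ahler metric uniformly equivalent to $\omega_0$.
\end{enumerate}
\end{defi}

\begin{prop}\label{immortal}
If there is an admissible section, then \eqref{flow} has a bounded solution on $[0,\infty)$.
\end{prop}
\begin{proof}
Since $\Omega$ is a holomorphic frame of $K_S\otimes L^p$, we have
\begin{equation}\label{ric}
\Ric(\omega_0)=\ddb f-p\rho .
\end{equation}
So Theorem \ref{LZ} applies for every $T$, with $F=Tf+\psi_T$.
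\end{proof}

\subsection{The evolution of a twisted form}

Fix an admissible section $\Omega$, and let $\omega_t$ be the solution given by Proposition \ref{immortal}. Define a Hermitian metric $h_t$ on $L$ by the condition
$$|\Omega|_{\omega_t,h_t}=1,\qquad\text{that is,}\qquad h_t^p=h^p\,e^{-f}\,\omega_t^m/\omega_0^m .$$
On compact time intervals, $h_t$ is uniformly equivalent to $h$. For the rest of this section, norms, connections and Laplacians are those of $\omega_t$ and $h_t$. The following identity is standard for holomorphic tensors, and our choice of $h_t$ extends it to forms with values in $L$.

\begin{lem}\label{heat}
For every $s\in H^0(S,\Omega_S^j\otimes L)$ we have $\heat|s|^2=-|\nabla s|^2$.
\end{lem}
\begin{proof}
Consider families of Hermitian metrics $H_t$ on a vector bundle that satisfy
$$H_t^{-1}\partial_tH_t=-\tr_{\omega_t}\Theta(H_t).$$
This property passes to duals, tensor products and exterior powers. It holds for $T_S$, because on a K\"ahler manifold $\tr_\omega\Theta(T_S)$ is the Ricci endomorphism. It holds for $L$, because
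$$\Theta(L,h_t)=\tfrac1p\Ric(\omega_t)\qquad\text{and}\qquad\partial_t\log h_t=-\tfrac1p\tr_{\omega_t}\Ric(\omega_t).$$
Hence it holds for $\Omega_S^j\otimes L$, which gives $\partial_t|s|^2=-\langle(\tr_{\omega_t}\Theta)s,s\rangle$. We conclude by subtracting \eqref{bochner1}.
\end{proof}

We also recall the maximum principle, in the form we need.

\begin{lem}\label{max}
Let $F$ be a smooth function on $S\times[0,\infty)$ which is bounded on $S\times[0,T]$ for each $T$. If $\heat F\leq0$, then $F\leq\sup_SF(\cdot,0)$.
\end{lem}
\begin{proof}
The metric $\omega_0$ is complete and has bounded curvature, so there is a smooth proper function $r\geq0$ with bounded Hessian \cite{Ta}. Fix $T$, and choose $C$ such that $|\Delta r|\leq C$ for $t\leq T$. For $\varepsilon>0$, the function $G=F-\varepsilon(r+(C+1)t)$ attains its maximum on $S\times[0,T]$. Since $\heat G\leq-\varepsilon$, it can do so only at $t=0$. Now let $\varepsilon$ tend to zero.
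\end{proof}

By these two lemmas, a holomorphic form with values in $L$ that is bounded at time zero satisfies the same bound at all times.

\subsection{Contact forms and conformally symplectic forms}

We can now prove the two analytic results of the paper. The idea of the first is that a bounded contact form has a covariant derivative of definite size. By Lemma \ref{heat}, its squared norm must then decrease at a definite rate.

\begin{teo}\label{contact}
Suppose that $m=2k+1\geq3$. Let $\theta\in H^0(S,\Omega^1_S\otimes L)$ be a contact form which is bounded with respect to $\omega_0$ and $h$. Then $\Omega=\theta\wedge(d\theta)^k$ is not admissible.
\end{teo}
\begin{proof}
Suppose that it is admissible, and consider the metrics $\omega_t$ and $h_t$. By Lemmas \ref{heat} and \ref{max}, there is a constant $M>0$ such that $|\theta|^2\leq M$ on $S\times[0,\infty)$.

In a local frame of $L$, the covariant exterior derivative $d^\nabla\theta$ differs from $d\theta$ by the product of $\theta$ with a one-form. Hence $\Omega=\theta\wedge(d^\nabla\theta)^k$. Since $\omega_t$ is K\"ahler, $d^\nabla\theta$ is the antisymmetrization of $\nabla\theta$. It follows that
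$$1=|\Omega|\leq C\,|\theta|\,|\nabla\theta|^k,$$
where $C$ depends only on $k$. As $k\geq1$, we get $|\nabla\theta|^2\geq c$, with $c=(C^2M)^{-1/k}>0$.

Lemma \ref{heat} now gives $\heat(|\theta|^2+ct)\leq0$. By Lemma \ref{max} we have $|\theta|^2+ct\leq M$ for all $t$, which is absurd.
\end{proof}

A symplectic form can be parallel, so in even dimension the positivity of $L^{-1}$ has to be used in another way. Together with the flat connection, it provides local K\"ahler potentials whose differentials glue.

\begin{teo}\label{lcs}
Suppose that $m=2k\geq4$ and that $\rho=\omega_0$. Let $D$ be a flat holomorphic connection on $L$, and let $\sigma\in H^0(S,\Omega^2_S\otimes L)$ be nondegenerate, with $d_D\sigma=0$. Assume that $\sigma$ is bounded with respect to $\omega_0$ and $h$, and that $D$ differs from the Chern connection of $h$ by a bounded one-form. Then $\Omega=\sigma^k$ is not admissible.
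\end{teo}
\begin{proof}
Suppose that it is admissible. Here $p=k$. As before, $|\sigma|^2\leq M$ on $S\times[0,\infty)$ for some constant $M>0$.

Let $e$ be a local frame of $L$ with $De=0$, and put
$$\varphi=\log|e|_h^2,\qquad\lambda_t=\log|e|^2_{h_t},\qquad\Phi_t=\varphi+k\int_0^t\lambda_\tau\,d\tau .$$
Two such frames differ locally by a constant factor. Therefore $\partial\varphi$, $\eta=\partial\lambda_t$ and $\beta=\partial\Phi_t$ are globally defined one-forms on $S$. We have $\ddb\varphi=\omega_0$ and $k\,\ddb\lambda_t=-\Ric(\omega_t)$, so that
$$\ddb\Phi_t=\omega_t .$$
From the definition of $h_t$ we get $k\lambda_t=k\varphi-f+\partial_tu_t$, and hence
$$\beta=(1+kt)\,\partial\varphi-t\,\partial f+\partial u_t .$$
The form $\partial\varphi$ is the difference between the Chern connection of $h$ and $D$, so it is bounded. Thus $\beta$ is bounded on each compact time interval.

We first estimate $\eta$. We have $\nabla e=\eta\otimes e$, and $\sigma$ is closed in the frame $e$. So $d^\nabla\sigma=\eta\wedge\sigma$, and $|\eta\wedge\sigma|\leq C|\nabla\sigma|$. Here and below, $C$ denotes a constant that depends only on $k$. For a vector $v$ of type $(1,0)$, contracting the identity $\eta\wedge\sigma^k=0$ with $v$ gives
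$$\eta(v)\,\sigma^k=-k\,\iota_v\sigma\wedge(\eta\wedge\sigma)\wedge\sigma^{k-2}.$$
This is where we use $k\geq2$. Since $|\sigma^k|=1$, we obtain $|\eta|\leq C|\sigma|^{k-1}|\nabla\sigma|$. Therefore, by Lemma \ref{heat}, there is a constant $c>0$, independent of time, such that
\begin{equation}\label{sigma}
\heat|\sigma|^2\leq-c\,|\eta|^2 .
\end{equation}

Next we compute the evolution of $|\beta|^2$. Since $\partial_t\beta=k\eta$, the flow equation gives
$$\partial_t|\beta|^2=\Ric(\beta,\bar\beta)+2k\,\mathrm{Re}\langle\eta,\beta\rangle .$$
Since $\Phi_t$ is a local potential of $\omega_t$, we have $\Delta\Phi_t=m$ and $|\partial\bar\partial\Phi_t|^2=m$. Subtracting \eqref{bochner2}, we find
\begin{equation}\label{beta}
\heat|\beta|^2\leq-m+2k\,|\eta|\,|\beta| .
\end{equation}

Consider now the nonnegative function
$$Q=\frac{|\beta|^2}{1+t}+\frac{k^2}{c}\,|\sigma|^2 .$$
By \eqref{sigma} and \eqref{beta},
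$$\heat Q\leq-\frac m{1+t}-\Big(\frac{|\beta|}{1+t}-k|\eta|\Big)^2\leq-\frac m{1+t}.$$
Lemma \ref{max} shows that $Q+m\log(1+t)\leq\sup_SQ(\cdot,0)$ for all $t$. This is impossible for large $t$.
\end{proof}

\section{Applications to Jacobi and Poisson geometry}

In this section $Y$ is a reduced closed analytic subspace of a compact K\"ahler manifold $(X,\omega)$, and $L$ is a line bundle on $X$ with a Jacobi bracket on $L|_Y$. We fix a smooth Hermitian metric $h$ on $L$ over $X$, and put $\rho=-\Theta(L,h)$. We start by checking that the results of Section 2 apply to the leaves.

\begin{prop}\label{leaves}
Let $\Sigma\subset Y$ be a closed union of leaves, all of the same dimension $m>0$. Let $S$ be one of them, and put $\omega_0=\omega|_S$. Then $(S,\omega_0)$ has bounded geometry. If $m=2k+1$, the form $\theta$ is bounded. If $m=2k$, the form $\sigma$ is bounded, and so is the difference between $D$ and the Chern connection of $h$.

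Moreover, if $L^{-1}$ is nef, then $\Omega=\theta\wedge(d\theta)^k$, respectively $\Omega=\sigma^k$, is admissible.
\end{prop}
\begin{proof}
Let $x_0\in\Sigma$. Choose Hamiltonian fields $V_1,\dots,V_m$ that are independent at $x_0$. Extend them to a neighborhood of $x_0$ in $X$ on which $L$ is trivial. Let $\gamma_x(z)$ be the image of $x$ under the time one flow of $\sum z_jV_j$. This depends holomorphically on $(x,z)$. After shrinking, the maps $\gamma_x$ are embeddings of a fixed ball of $\C^m$ for all $x$ near $x_0$. Their derivatives of each order are uniformly bounded, and their first derivatives are uniformly bounded below.

If $x\in\Sigma$, then $\gamma_x$ takes values in the leaf through $x$, which has dimension $m$. So $\gamma_x$ is a coordinate ball on that leaf. Since $\Sigma$ is compact, finitely many such neighborhoods cover it. Hence $S$ has bounded geometry, and every smooth real function on $X$ restricts to an element of $\Cb(S)$.

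The tangent spaces to the leaves form a continuous vector bundle on $\Sigma$, with local frames $V_1,\dots,V_m$. We claim that the tensors in the statement, and $\Omega$ itself, are continuous on $\Sigma$. For odd $m$ this follows from the formulas
$$\theta(V_s)=s,\qquad d\theta(V_s,V_{s'})=V_s(s')-V_{s'}(s)-\{s,s'\},$$
written in a local frame of $L$. For even $m$, the forms $\sigma$ and $a$ are obtained from $\Lambda$ and $R$ by inverting a continuous invertible matrix. By compactness, all these tensors are bounded, and $|\Omega|$ is also bounded away from zero.

In the chart $\gamma_x$, the coefficient of $\Omega$ is therefore a holomorphic function whose modulus lies between two positive constants independent of $x$. The Cauchy estimates on a smaller ball show that $\log|\Omega|^2\in\Cb(S)$.

Finally, suppose that $L^{-1}$ is nef. Then the class of $\omega+pT\rho$ is K\"ahler for each $T>0$. So there is a smooth function $\psi_T$ on $X$ such that $\omega+pT\rho+\ddb\psi_T$ is a K\"ahler form on $X$. Its restriction to $S$ gives the second condition of Definition \ref{adm}.
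\end{proof}

The following theorem is our main result.

\begin{teo}\label{main}
Let $\Sigma\subset Y$ be a nonempty closed union of leaves, and let $m$ be the smallest dimension of a leaf in $\Sigma$.
\begin{enumerate}
\item If $L^{-1}$ is nef, then $m=1$ or $m$ is even.
\item If $L^{-1}$ is ample, then $m\leq2$. If in addition $\Sigma$ is analytic, then $m\leq1$.
\end{enumerate}
\end{teo}
\begin{proof}
The points whose leaf has dimension at most $m$ form a closed analytic subset of $Y$. After intersecting $\Sigma$ with it, we may assume that all the leaves in $\Sigma$ have dimension $m$. We may also assume that $m>0$.

Statement (1) now follows from Proposition \ref{leaves} and Theorem \ref{contact}. If $L^{-1}$ is ample, we choose $h$ so that $\rho$ is a K\"ahler form, and we take $\omega=\rho$. Proposition \ref{leaves} and Theorem \ref{lcs} then exclude the even values $m\geq4$. Together with (1), this gives $m\leq2$.

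It remains to exclude $m=2$ when $L^{-1}$ is ample and $\Sigma$ is analytic. Let $Z$ be a connected component of the last nonempty term in the sequence $\Sigma\supset\mathrm{Sing}\,\Sigma\supset\mathrm{Sing}\,\mathrm{Sing}\,\Sigma\supset\cdots$ of reduced spaces. It is a projective manifold, and it is preserved by the Hamiltonian flows. The leaves therefore form a regular foliation of rank two on $Z$. Let $N^*$ be its conormal bundle, which has rank $q=\dim Z-2$.

The leafwise forms $a$ defined by $R=\Lambda(a,\cdot)$ are holomorphic on $Z$. Using a partition of unity, extend $D$ to a smooth connection on $L|_Z$ whose connection forms $\tilde a$ in holomorphic frames are of type $(1,0)$. The global form $\bar\partial\tilde a$ represents a nonzero multiple of $c_1(L|_Z)$ in Dolbeault cohomology. Since $\tilde a$ restricts along the leaves to the holomorphic section $a$, the form $\bar\partial\tilde a$ is a $(0,1)$-form with values in $N^*$. Hence $(\bar\partial\tilde a)^{q+1}=0$. As $q+1\leq\dim Z$, this contradicts the ampleness of $L^{-1}$.
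\end{proof}

\begin{rem}
Neither positivity hypothesis can be dropped. The contact manifold $\PP^{2k+1}$ shows this for (1). A compact symplectic manifold of dimension at least four, with $L$ trivial, shows that nefness is not enough in (2).

The bound $m\leq1$ is also optimal. Let $Y$ be a smooth ample divisor in an abelian variety with a constant symplectic form. The kernel of the restriction of this form to $Y$ is a subbundle of $T_Y$ isomorphic to $L|_Y$, where $L=\OO(-Y)$. The commutator of vector fields is then a Jacobi bracket on $L|_Y$, and all its leaves have dimension one.
\end{rem}

Our first consequence is a foliated version of Demailly's theorem, with nefness in place of pseudoeffectivity.

\begin{cor}
Let $\mathcal F$ be a regular foliation of rank $2k+1\geq3$ on a compact K\"ahler manifold $X$. Suppose that some $\theta\in H^0(X,T_{\mathcal F}^*\otimes L)$ is a contact form on every leaf. Then $K_{\mathcal F}=\det T^*_{\mathcal F}$ is not nef.
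\end{cor}
\begin{proof}
The contact brackets of the leaves define a Jacobi bracket on $L$ whose leaves are those of $\mathcal F$. Since $K_{\mathcal F}\cong L^{-(k+1)}$, Theorem \ref{main} applies.
\end{proof}

We now turn to Poisson algebras. Let $A=\C[x_0,\dots,x_n]/I$ be a reduced graded algebra of positive dimension, with the $x_j$ in degree one. A Poisson bracket on $A$ has \emph{degree} $w$ if $\{A_i,A_j\}\subset A_{i+j+w}$. For the polynomial ring, this means that the bivector has coefficients of degree $d=w+2$.

\begin{teo}\label{poisson}
Suppose that $A$ has a Poisson bracket of degree $w>0$, with bivector $\pi$. Then $E\wedge\pi$ vanishes at some nonzero point of $\mathrm{Spec}\,A$. Moreover, every closed $\C^*$-invariant union of symplectic leaves that is not contained in the origin contains a nonzero point at which $\pi$ has rank at most two.
\end{teo}
\begin{proof}
Let $Y=\mathrm{Proj}\,A\subset\PP^n$ and $L=\OO(-w)$. Local sections of $L|_Y$ are homogeneous functions of degree $-w$ on the cone. These are closed under the Poisson bracket, so we get a Jacobi bracket on $L|_Y$. For a frame $e$ and functions $f,g$ of degree zero, the Leibniz rule gives
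\begin{equation}\label{dict}
\Lambda(df,dg)=e\,\{f,g\},\qquad R(g)=\{e,g\},\qquad V_{fe}(g)=\{fe,g\} .
\end{equation}
The differentials of the functions of degree zero span the annihilator of $E$. So $\Lambda$ vanishes at $[x]$ if and only if $E\wedge\pi$ vanishes at $x$. The first statement follows from Theorem \ref{main}, applied to $\Sigma=Y$.

Since $w\neq0$, the differentials of the functions $fe$ span the cotangent space of the cone. By \eqref{dict}, their Hamiltonian fields project to the fields $V_{fe}$. Hence a set as in the second statement projects to a nonempty closed union of leaves of $Y$. Moreover, if the leaf through $[x]$ has dimension $m$, then $\pi$ has rank $m$ or $m+1$ at $x$. Theorem \ref{main} provides a point with $m\leq2$. Since the rank is even, it is at most two there.
\end{proof}

\begin{rem}
The example of $\mathfrak{sl}_3^*$ shows that the theorem fails for linear brackets. The bound on the rank is attained for every $d\geq3$: the Jacobian bracket on $\C^3$ defined by $x^{d+1}+y^{d+1}+z^{d+1}$ has rank two at every nonzero point.
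\end{rem}

Finally, the simplest graded Poisson algebras of positive degree all come from foliations by curves, through the formula for the first Rankin--Cohen bracket (see \cite{Za}).

\begin{cor}
Suppose that $\dim A\geq2$, that $A$ has a Poisson bracket of degree $w>0$, and that its only homogeneous radical Poisson ideals are $0$, $A_{>0}$ and $A$. Then $Y=\mathrm{Proj}\,A$ is smooth and connected, and the bracket is defined by a nowhere vanishing section of $T_Y(w)$. Explicitly, if this section is $\xi\otimes y^w$ in a local frame $y$ of $\OO(1)$, then
$$\{fy^i,gy^j\}=\big(i\,f\,\xi(g)-j\,g\,\xi(f)\big)\,y^{i+j+w}$$
for all functions $f,g$ of degree zero.
\end{cor}
\begin{proof}
By \eqref{dict}, the cone over a closed algebraic union of leaves of $Y$ is a Poisson subvariety. So every such union is empty or equal to $Y$. This applies to the singular locus and to the connected components, and shows that $Y$ is smooth and connected.

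It also applies to the zero locus of $\Lambda$, which is nonempty by Theorem \ref{poisson}. Thus $\Lambda=0$, and functions of degree zero commute. Define $\xi$ by $\{y,g\}=\xi(g)\,y^{1+w}$. Then $\xi\otimes y^w$ does not depend on the frame $y$, and the Leibniz rule gives the stated formula.

The zero locus of $\xi$ is again a union of leaves. If it were all of $Y$, the bracket would be zero, and every point of $Y$ would be a leaf. This is excluded because $\dim Y\geq1$.
\end{proof}

\section{Another proof in the anti-ample case}

When $L^{-1}$ is ample, the flow can be replaced by a K\"ahler--Einstein metric on the leaf. We use this to give a second proof of the inequality $m\leq2$ in Theorem \ref{main}.

We need two classical results. The first is the theorem of Cheng and Yau (\cite{CY}, see also \cite{RKo}). If $(S,\omega_0)$ has bounded geometry and $f\in\Cb(S)$, then there is $u\in\Cb(S)$ such that $\omega_1=\omega_0+\ddb u$ is a K\"ahler metric uniformly equivalent to $\omega_0$, and $\omega_1^m=e^{u+f}\omega_0^m$. The second is the Omori--Yau principle \cite{Ya}. If $F$ is a bounded smooth function on a complete manifold with Ricci curvature bounded below, then there are points $x_j$ with $F(x_j)\to\sup F$ and $\limsup\Delta F(x_j)\leq0$.

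Let $S$ be a leaf as in Proposition \ref{leaves}, and suppose that $m\geq3$. Choose $h$ so that $\rho$ is K\"ahler, and take $\omega_0=p\rho|_S$. Apply the theorem of Cheng and Yau to $f=\log|\Omega|^2_{\omega_0,h}$. By \eqref{ric}, we have $\Ric(\omega_1)=-\omega_1$. Give $L$ the metric $h_1=he^{u/p}$. Then $|\Omega|_{\omega_1,h_1}=1$ and $\Theta(L,h_1)=-\omega_1/p$. With these metrics, formula \eqref{bochner1} for a holomorphic $j$-form $s$ with values in $L$ becomes
$$\Delta|s|^2=|\nabla s|^2+\Big(\frac mp-j\Big)|s|^2 .$$

If $m=2k+1$, then $p=k+1$, and we get $\Delta|\theta|^2\geq\frac k{k+1}|\theta|^2$. Since $\theta$ is bounded and $k\geq1$, the Omori--Yau principle gives $\theta=0$, a contradiction.

If $m=2k$, then $p=k\geq2$, and we get $\Delta|\sigma|^2=|\nabla\sigma|^2$. For a local frame $e$ with $De=0$, put $\lambda=\log|e|^2_{h_1}$. The form $\eta=\partial\lambda$ is globally defined and bounded. The pointwise estimate in the proof of Theorem \ref{lcs} gives $|\nabla\sigma|^2\geq c|\eta|^2$ for some $c>0$. On the other hand $\ddb\lambda=\omega_1/k$, so \eqref{bochner2} gives
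$$\Delta|\eta|^2\geq\frac m{k^2}-|\eta|^2 .$$
Therefore the bounded function $|\eta|^2+c^{-1}|\sigma|^2$ has Laplacian at least $m/k^2$ everywhere. This again contradicts the Omori--Yau principle, and completes the second proof.

\end{document}
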